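\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\prob}[1]{$1\mid\mathrm{rep}\mid\max_j\sum_i #1_{i,j}$}
\newcommand{\CES}{\prob{C}\xspace}
\newcommand{\WES}{\prob{W}\xspace}
\newcommand{\LES}{\prob{L}\xspace}

\title{Short Proofs for Fairness in Repetitive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair repetitive scheduling, each of $n$ clients has one job on each of $q$ days. The jobs of every day must be ordered on a single machine so that no client accumulates a completion time, waiting time, or lateness above a threshold $K$. Hermelin, Molter, Niedermeier, Pinedo, and Shabtay classified the complexity of these three problems with respect to $n$, $q$, and $K$. We give a short, self-contained proof of their whole classification. A direct lower bound replaces their exchange arguments, two reductions from \textsc{3-Partition} replace five reductions, days with only two jobs give hardness for constant $K$, and a counting argument replaces $n$-fold integer programming. The shorter proofs also give more: the problems are \emph{strongly} NP-hard for three days (completion time) and for two days (waiting time and lateness). This answers a question of Koren, Pinedo, and Shabtay.
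\end{abstract}

\section{Introduction}

When the same clients return to a service day after day, a client who is served late today can be compensated tomorrow. Hermelin, Molter, Niedermeier, Pinedo, and Shabtay~\cite{HMNPS} model this by adding up the cost of each client over all days and bounding the largest sum. Taking the cost of a job to be its completion time, waiting time, or lateness gives the problems \CES, \WES, and \LES. Their main result is a complexity classification of these problems. In this paper we show that the classification follows from a few elementary arguments.

\subsection{Related work}

\textbf{Fair repetitive scheduling.} Heeger et al.~\cite{Heeger} studied the model with the number of tardy jobs as the cost, and~\cite{HMNPS} extended it to other criteria. Hermelin, Segev, and Shabtay~\cite{HSS} gave a $2$-approximation for \CES and an approximation scheme for fixed $q$. The closest later work is by Koren, Pinedo, and Shabtay~\cite{KPS}. They reduce \textsc{Partition} to \CES with $q=3$ and to \WES with $q=2$, and they ask whether pseudo-polynomial algorithms exist for fixed $q$. Their reductions do not give the hardness results of~\cite{HMNPS} for unary input. Our two-day construction for \WES extends theirs from two long jobs per day to arbitrarily many.

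\textbf{Ideas from classical scheduling.} The two-day algorithm is that of~\cite{HMNPS} and uses Johnson's order~\cite{Johnson}. We analyze it in the style of critical-job bounds for flow shops. Cutting a schedule into slots by separator jobs is a standard use of \textsc{3-Partition}~\cite{GJ}. Our satisfiability gadget is the one used for graph balancing by Ebenlendr, Kr\v{c}\'al, and Sgall~\cite{EKS} and by Asahiro et al.~\cite{Asahiro}, with days in the role of edges. Bounding the number of jobs by the objective value is folklore; see~\cite{MvB} for the same observation about shop scheduling.

\subsection{Our contribution}

The classification is spread over several theorems in~\cite{HMNPS} and collected in Table~1 of that paper. We state it as one theorem and prove all of it.

\begin{theorem}[Hermelin et al.~\cite{HMNPS}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For $q=2$, \CES can be solved in $O(n\log n)$ time.
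\item[(b)] \CES and \WES are NP-hard for every fixed $q\ge4$, and \LES is NP-hard for $q=2$. All three are W[1]-hard with respect to $q$, even for unary processing times.
\item[(c)] All three problems are NP-hard for every fixed $n\ge2$.
\item[(d)] All three problems are strongly NP-hard for a constant $K$.
\item[(e)] All three problems can be solved in polynomial time for fixed $n$ and unary processing times.
\item[(f)] \CES and \WES are fixed-parameter tractable with respect to $q+K$.
\end{enumerate}
\end{theorem}

The simplifications concern four of the six parts.
\begin{itemize}
\item \emph{Part (a).} The original proof uses a reversal lemma and three exchange arguments. We use one inequality, valid for every solution, and do not assume Johnson's theorem.
\item \emph{Part (b).} The original proof has five reductions and relies on the W[1]-hardness of \textsc{Unary Bin Packing}. We use two reductions and no result from parameterized complexity. They prove strong NP-hardness for fixed $q$, so they also imply the hardness results of~\cite{KPS} for these problems.
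\item \emph{Part (d).} The original proof has two reductions, with $K=37$ and $K=36$. We start from the same problem and use one construction, in which every decision is the order of two jobs.
\item \emph{Part (f).} The original proof formulates an $n$-fold integer program and calls an algorithm for such programs. We show that exhaustive search suffices.
\end{itemize}
Our proofs of (c) and (e) are condensed versions of those in~\cite{HMNPS}, included for completeness. We also give a short proof of their bound on the price of fairness.

\subsection{Techniques}

Most of our lower bounds on completion times come from the following fact.
\begin{quote}
$(\star)$ Among any nonempty set of jobs of one day, the job scheduled last finishes no earlier than the total length of the set.
\end{quote}
The only outside results needed for Theorem~\ref{thm:main} are the hardness of \textsc{Partition}, \textsc{3-Partition}, and \textsc{(3,4)-SAT}. Each is stated where it is first used.

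\subsection{Paper organization}

Section~\ref{sec:model} fixes the notation. Sections~\ref{sec:C}, \ref{sec:W}, and~\ref{sec:L} treat completion time, waiting time, and lateness. Section~\ref{sec:pof} deals with the price of fairness, and Section~\ref{sec:end} assembles Theorem~\ref{thm:main}.

\section{The Model}\label{sec:model}

On day $i\in\{1,\dots,q\}$, client $j\in\{1,\dots,n\}$ has a job whose processing time, or \emph{length}, is a nonnegative integer $p_{i,j}$. A \emph{solution} orders the jobs of each day, and they run in that order from time $0$ without idle time. A job with completion time $C_{i,j}$ has waiting time $W_{i,j}=C_{i,j}-p_{i,j}$. If it has a due date $d_{i,j}$, then its lateness is $L_{i,j}=C_{i,j}-d_{i,j}$.

\begin{definition}
Let $Z\in\{C,W,L\}$ and write $Z_j=\sum_i Z_{i,j}$. A solution is \emph{$K$-fair} if $Z_j\le K$ for every client $j$. Given an integer $K\ge0$, the problem \prob{Z} asks whether such a solution exists.
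\end{definition}

Moving a job of length zero to the front of its day delays nobody. We therefore put these jobs first and describe only the order of the \emph{positive} jobs. In our constructions, every length that is not mentioned is zero. For $Z\in\{C,W\}$, adding days or clients with only zero lengths does not change the answer, so hardness for one value of $q$ or $n$ extends to all larger values.

\section{The {\boldmath\CES} Problem}\label{sec:C}

\subsection{A polynomial-time algorithm for two days}

\begin{theorem}\label{thm:two}
For $q=2$, \CES can be solved in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Write $a_j=p_{1,j}$ and $b_j=p_{2,j}$. Number the clients as follows. The \emph{first group} consists of those with $a_j\le b_j$, by nondecreasing $a_j$. It is followed by the \emph{second group}, consisting of the others by nonincreasing $b_j$. Use this order on day~1 and its reverse on day~2. Client $j$ then has total
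\[
V_j=\sum_{k\le j}a_k+\sum_{k\ge j}b_k ,
\]
and all these values can be computed in $O(n\log n)$ time. To prove optimality, we fix $j$ and an arbitrary solution, and find a client whose total is at least $V_j$.

Suppose that $j$ is in the first group. Among the first-group clients $k\ge j$, let $\ell$ be the last on day~2. Let $T$ consist of $\ell$ and all clients after $\ell$ on day~2, and let $h$ be the member of $T$ that is last on day~1. By $(\star)$, and because $h$ is not before $\ell$ on day~2,
\[
C_h\ \ge\ \sum_{k\in T}a_k+\Big(b_\ell+\sum_{k\notin T}b_k\Big).
\]
Set aside the term $a_\ell$, which is at least $a_j$. Each client $k$ now contributes exactly one term, $a_k$ or $b_k$. For a first-group client $k\ge j$ the term is $b_k$, by the choice of $\ell$. For any other client it is at least $\min\{a_k,b_k\}$, which equals $a_k$ if $k<j$ and equals $b_k$ in the second group. Hence $C_h\ge a_j+\sum_{k<j}a_k+\sum_{k\ge j}b_k=V_j$.

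If $j$ is in the second group, exchange the two days and reverse the numbering. This preserves $V_j$ and swaps the roles of the groups, so the same argument applies.
\end{proof}

\subsection{Hardness for three days and for two clients}

\begin{definition}\label{def:3p}
\textsc{3-Partition}: The input consists of $3m$ \emph{items} with positive integer sizes $s_1,\dots,s_{3m}$, each strictly between $B/4$ and $B/2$, of total size $S=mB$. The question is whether the items can be split into sets $I_1,\dots,I_m$ of size $B$ each.
\end{definition}

This problem is NP-hard even when all numbers are written in unary~\cite{GJ}. We assume $m\ge2$ and write $s(A)$ for the total size of a set $A$ of items. In the next reduction, day~1 displays the partition. Day~2 prevents its prefixes from being too large, and day~3 prevents them from being too small.

\begin{theorem}\label{thm:three}
\CES is strongly NP-hard for every fixed $q\ge3$.
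\end{theorem}

\begin{proof}
Given an instance of \textsc{3-Partition}, let $\lambda=S+1$ and $H=\lambda B$. Create a client for each item and $m-1$ further clients called \emph{separators}, with the following lengths.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & day 1 & day 2 & day 3\\
\midrule
separator & $H$ & $H+B$ & $0$\\
item $j$ & $s_j$ & $0$ & $\lambda s_j$\\
\bottomrule
\end{tabular}
\end{center}
Set $K=m(H+B)=mH+S$. All numbers are polynomial in $S$.

\emph{Correctness.} ($\Rightarrow$): Given a partition, use the order $I_1,z_1,I_2,\dots,z_{m-1},I_m$ on day~1, where the $z_r$ are the separators. Order the positive jobs of days~2 and~3 in reverse. Separator $z_r$ has total $r(H+B)+(m-r)(H+B)=K$. An item in $I_r$ finishes by $(r-1)H+S$ on day~1 and by $(m-r+1)H$ on day~3, so its total is at most $K$.

($\Leftarrow$): Take a $K$-fair solution. Name the separators $z_1,\dots,z_{m-1}$ in their order on day~1, and let $A_r$ be the set of items before $z_r$ on that day. Apply $(\star)$ to $z_r,\dots,z_{m-1}$ on day~2. The last of them has total at least
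\[
rH+s(A_r)+(m-r)(H+B)=K+s(A_r)-rB,
\]
so $s(A_r)\le rB$. In particular, some item lies outside $A_r$. Apply $(\star)$ to the items outside $A_r$ on day~3. The last of them has total at least
\[
rH+\lambda\big(S-s(A_r)\big)=mH+\lambda\big(rB-s(A_r)\big).
\]
Thus $\lambda(rB-s(A_r))\le S<\lambda$, and integrality gives $s(A_r)=rB$. As this holds for every $r$, the separators cut the items of day~1 into $m$ sets of size $B$.
\end{proof}

For two clients we use \textsc{Partition}, the NP-hard problem of deciding whether positive integers $s_1,\dots,s_q$ with sum $2B$ can be split into two parts of sum $B$~\cite{GJ}.

\begin{theorem}\label{thm:clients}
\CES is NP-hard for every fixed $n\ge2$.
\end{theorem}

\begin{proof}
Give each of two clients a job of length $s_i$ on day $i$. On that day, one client of our choice waits $s_i$ and the other does not wait. So $W_1,W_2\le B$ is achievable exactly when a partition exists. Since $C_j=W_j+2B$, we take $K=3B$.
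\end{proof}

\subsection{Hardness for a constant threshold}

\begin{definition}
\textsc{(3,4)-SAT}: Decide the satisfiability of a CNF formula in which each clause has three literals on distinct variables and each variable occurs in at most four clauses.
\end{definition}

Tovey~\cite{Tovey} proved this problem NP-hard. We first encode it by waiting times.

\begin{lemma}\label{lem:sat}
It is NP-hard to decide whether some solution has $W_j\le4$ for all $j$, even if the lengths of each client sum to at most $12$.
\end{lemma}

\begin{proof}
Given an instance of \textsc{(3,4)-SAT}, create a client for each literal and each clause.
\begin{itemize}
\item For each variable $x$, create a day on which $x$ and $\bar x$ both have length $4$.
\item For each clause $c$ and literal $\ell\in c$, create a day $(c,\ell)$ on which $\ell$ has length $2$ and $c$ has length $1$.
\end{itemize}
The lengths of a literal sum to at most $4+4\cdot2=12$, and those of a clause sum to $3$.

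\emph{Correctness.} ($\Rightarrow$): Take a satisfying assignment. On each variable day, put the false literal second. On day $(c,\ell)$, put $\ell$ second exactly if it is true. A false literal waits $4$ in total. A true literal waits $1$ on each of at most four days. A clause waits $2$ for each of its at most two false literals.

($\Leftarrow$): Suppose that nobody waits more than $4$. Declare false the literal that is second on each variable day. A clause $c$ cannot be second on all three of its days, as it would wait $6$. So some $\ell\in c$ waits $1$ on day $(c,\ell)$. This literal is true, since otherwise it would wait at least $4+1$.
\end{proof}

\begin{theorem}\label{thm:const}
\CES is strongly NP-hard for $K=16$.
\end{theorem}

\begin{proof}
In the instance of Lemma~\ref{lem:sat}, give each client a private day, with a job that brings the sum of its lengths to exactly $12$. Nobody waits on these days, and now $C_j=W_j+12$ for all $j$.
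\end{proof}

\begin{remark}
Satisfiability remains NP-hard when every clause has three literals and every literal occurs exactly twice~\cite{BKS}. For such formulas, use length $2$ on the variable days and length $1$ for both jobs of each day $(c,\ell)$. The same proofs then give the thresholds $2$ for waiting time and $6$ for completion time. So the optimal threshold of \CES is NP-hard to approximate within any factor below $7/6$. The factor recorded in~\cite{HSS} is $38/37$.
\end{remark}

\subsection{Small processing times}

\begin{theorem}\label{thm:dp}
For fixed $n$ and unary lengths, the set of all achievable vectors $(C_1,\dots,C_n)$ can be computed in polynomial time. In particular, \CES can then be solved in polynomial time.
\end{theorem}

\begin{proof}
Let $X_0$ contain only the zero vector. Obtain $X_i$ by adding, in all possible ways, a vector of $X_{i-1}$ and one of the at most $n!$ vectors of completion times on day $i$. Then $X_q$ is the required set. Every $X_i$ lies in $\{0,\dots,P\}^n$, where $P$ is the sum of all lengths, so it has polynomial size.
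\end{proof}

\begin{theorem}\label{thm:fpt}
\CES can be solved in $O((K!)^q\,nq)$ time.
\end{theorem}

\begin{proof}
If some day has more than $K$ positive jobs, then the last of them finishes after time $K$, and we reject. Otherwise there are at most $(K!)^q$ ways to order the positive jobs of all days, and we test each in $O(nq)$ time.
\end{proof}

\section{The {\boldmath\WES} Problem}\label{sec:W}

\subsection{NP-hardness results}

Lemma~\ref{lem:sat} and the proof of Theorem~\ref{thm:clients} are already about waiting times.

\begin{corollary}\label{cor:Whard}
\WES is strongly NP-hard for $K=4$, and NP-hard for every fixed $n\ge2$.
\end{corollary}

It remains to treat a fixed number of days. For $m=2$, the construction below is that of~\cite{KPS} up to the choice of the long length.

\begin{theorem}\label{thm:Wtwo}
\WES is strongly NP-hard for every fixed $q\ge2$.
\end{theorem}

\begin{proof}
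Given an instance of \textsc{3-Partition}, let $H=S+B+1$. Each item $j$ becomes a client with length $s_j$ on both days. Add $m$ \emph{separators}, each with a \emph{long} job of length $H$ on both days. Set $K=(m-1)H+S+B=mH-1$. All numbers are polynomial in $S$.

\emph{Correctness.} ($\Rightarrow$): Given a partition, use $I_1,z_1,\dots,I_m,z_m$ on day~1 and $I_m,z_m,\dots,I_1,z_1$ on day~2. Separator $z_r$ waits once for every other separator, twice for each item of $I_r$, and once for every other item. Its total is $(m-1)H+S+B=K$. The items of $I_r$ precede $z_r$ on both days, so they wait less.

($\Leftarrow$): In a $K$-fair solution, each client waits for at most $m-1$ long jobs over the two days. The $m$ separators together wait for a long job $2\binom m2=m(m-1)$ times, so each does so exactly $m-1$ times. Hence no item follows a separator on both days, as it would wait for at least $m+1$ long jobs.

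Let $I_z$ be the set of items that precede separator $z$ on both days. Every item precedes $z$ at least once, so
\[
K\ \ge\ W_z=(m-1)H+S+s(I_z),
\]
which gives $s(I_z)\le B$. Every item belongs to some $I_z$, since otherwise it would wait for each of the $m$ separators. Thus $m$ sets of size at most $B$ cover items of total size $mB$. They must be disjoint and have size exactly $B$.
\end{proof}

\subsection{Small processing times}

\begin{corollary}\label{cor:Walg}
\WES can be solved in polynomial time for fixed $n$ and unary lengths. In general, it can be solved in $O(((K+1)!)^q\,nq)$ time.
\end{corollary}

\begin{proof}
For the first claim, use Theorem~\ref{thm:dp} to look for a vector with $C_j\le K+\sum_i p_{i,j}$ for all $j$. For the second, reject if some day has more than $K+1$ positive jobs, because the last of them waits more than $K$. Otherwise try all orders, as in Theorem~\ref{thm:fpt}.
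\end{proof}

\section{The {\boldmath\LES} Problem}\label{sec:L}

\begin{corollary}\label{cor:L}
\LES is strongly NP-hard for $q=2$ and $K=0$, and NP-hard for every fixed $n\ge2$. It can be solved in polynomial time for fixed $n$ and unary lengths.
\end{corollary}

\begin{proof}
With $d_{i,j}=p_{i,j}$, lateness equals waiting time, so Theorem~\ref{thm:Wtwo} and Corollary~\ref{cor:Whard} apply. Adding $K$ to every due date of day~1 lowers each $L_j$ by $K$, which makes the threshold zero. For the algorithm, use Theorem~\ref{thm:dp} to look for a vector with $C_j\le K+\sum_i d_{i,j}$ for all $j$.
\end{proof}

\section{The Price of Fairness}\label{sec:pof}

Call a solution \emph{fair} if it minimizes $\max_j C_j$. For an instance with at least one positive job, divide the largest value of $\sum_j C_j$ over fair solutions by its smallest value over all solutions. The \emph{price of fairness} is the supremum of this ratio over instances with $n$ clients. Hermelin et al.~\cite{HMNPS} place it between $n/(2+\varepsilon)$ and $n$ for every $\varepsilon>0$. Because their definition takes the worst fair solution, one day is enough to determine it.

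\begin{theorem}
The price of fairness of \CES is exactly $n$.
\end{theorem}

\begin{proof}
In any order, a day of total length $P_i$ contributes between $P_i$ and $nP_i$ to $\sum_j C_j$. So the ratio is at most $n$. Now take one day with a job of length $p$ and $n-1$ unit jobs. All orders end at the same time, so all are fair. The sum is at least $np$ when the long job is first, and at most $p+n^2$ when it is last. The ratio tends to $n$ as $p$ grows.
\end{proof}

\section{Summary and Future Research}\label{sec:end}

Table~\ref{tab} lists where each part of Theorem~\ref{thm:main} is proved. Only the W[1]-hardness in part~(b) needs a comment. Each of the three problems is NP-hard for unary input and a constant $q$. Hence \textsc{Clique} reduces to it in polynomial time with a constant output parameter, and this is a parameterized reduction.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
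\toprule
Part of Theorem~\ref{thm:main} & Completion time & Waiting time & Lateness\\
\midrule
(a) algorithm for $q=2$ & Theorem~\ref{thm:two} & -- & --\\
(b) hardness in $q$ & Theorem~\ref{thm:three} & Theorem~\ref{thm:Wtwo} & Corollary~\ref{cor:L}\\
(c) hardness for fixed $n$ & Theorem~\ref{thm:clients} & Corollary~\ref{cor:Whard} & Corollary~\ref{cor:L}\\
(d) hardness for fixed $K$ & Theorem~\ref{thm:const} & Corollary~\ref{cor:Whard} & Corollary~\ref{cor:L}\\
(e) fixed $n$, unary lengths & Theorem~\ref{thm:dp} & Corollary~\ref{cor:Walg} & Corollary~\ref{cor:L}\\
(f) FPT in $q+K$ & Theorem~\ref{thm:fpt} & Corollary~\ref{cor:Walg} & --\\
\bottomrule
\end{tabular}
\caption{The proof of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

Unless $\mathrm{P}=\mathrm{NP}$, our reductions also rule out the pseudo-polynomial algorithms for fixed $q$ asked for in~\cite{HMNPS,KPS}, and the FPT algorithm for \LES with respect to $q+K$ asked for in~\cite{HMNPS}. We have not addressed two other questions from these papers:
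\begin{itemize}
\item Is any of the three problems fixed-parameter tractable in $n$ when the lengths are unary?
\item How hard is \CES when each client has the same length on every day?
\end{itemize}

\end{document}
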